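\documentclass[10pt,twocolumn,aps,pra]{revtex4}

\usepackage{amsmath,amssymb,bbm}
\newcommand{\id}{\mathbbm{1}}

\begin{document}

\title{Optimal quantum search with an arbitrary diffusion operator
and arbitrary targets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In Tulsi's framework for quantum search, Grover's reflection about the initial state is replaced by a general unitary that fixes this state. We solve the framework up to constant factors, with no assumption on the spectrum, for a target subspace of any dimension, and for any oracle that fixes the non-target states. For separate budgets of the two operators, one resolvent determines the best success probability. A single explicit circuit attains it on all instances, and no black-box algorithm does better on any instance. Thus finding a target costs only a constant factor more than detecting one. As an application, an algorithm that distinguishes two oracles with advantage $\gamma$ in $d$ queries gives an algorithm that finds a position where they differ with probability $\Omega(\gamma)$ in $O(d)$ queries. This proves a conjecture of Cornelissen, Mande and Patro, and removes the dependence on the query depth from the loss in the one-way to hiding theorem.
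\end{abstract}

\maketitle

\section{Introduction}

A quantum search starts from a source state $|s\rangle$ of an $N$-dimensional Hilbert space $\mathcal{H}_{N}$ and has to end in a target subspace. Let $\Pi$ be the projector on this subspace, and put $\alpha=\|\Pi|s\rangle\|$. An immediate measurement succeeds with probability $\alpha^{2}$. Grover's algorithm~\cite{grover,qaa} raises this probability to a constant by alternating the reflections $\id-2|s\rangle\langle s|$ and $\id-2\Pi$ a total of $O(1/\alpha)$ times, which cannot be improved~\cite{bbbv}.

The reflection about $|s\rangle$ is often expensive or unavailable. Tulsi~\cite{tulsi} replaced it by a unitary $D_{s}$ with $D_{s}|s\rangle=|s\rangle$. He considered one target state $|t\rangle$, marked by the phase rotation $I_{t}^{\phi}=\id-(1-e^{\imath\phi})|t\rangle\langle t|$. With $D_{s}|\ell\rangle=e^{\imath\theta_{\ell}}|\ell\rangle$ and
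\begin{equation}
B^{2}=\sum_{\theta_{\ell}\neq0}|\langle\ell|t\rangle|^{2}\csc^{2}\frac{\theta_{\ell}}{2}\ , \label{Bdefine}
\end{equation}
his ancilla-controlled algorithm takes $O(B/\alpha)$ steps for $\phi=\pi$, provided the smallest nonzero $|\theta_{\ell}|$ obeys $\theta_{\rm min}B\gg\alpha$. On the square lattice this gives $O(\sqrt{N\ln N})$ steps~\cite{faster}, which Li has recently proved optimal among local algorithms~\cite{li}.

Later work has followed two directions. The first keeps the target unique. Tulsi reduced the number of oracle queries to $O(1/\alpha)$~\cite{tulsi15}. Following Magniez {\it et al.}~\cite{mnrs}, Dohotaru and H{\o}yer showed that a search operator which detects a unique target can be turned into one which finds it~\cite{dh}. The second direction allows many targets, but takes $D_{s}$ to be Szegedy's walk~\cite{szegedy} for a reversible Markov chain. There a target can be found quadratically faster than by the chain, up to logarithmic factors~\cite{kmor,agjk,agj}. The proofs for many targets use the trajectories of the chain, which a general unitary does not have. For general query algorithms, the known gap between detecting and finding is polynomial. If $d$ queries distinguish two inputs, the best bound we know of for locating a difference between them is $O(d^{3/2})$~\cite{cmp}.

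Here we treat a general $D_{s}$ and many targets together, and lose only a constant factor. Section II defines a quantity $\kappa$, gives an algorithm whose success probability is at least $(1-\epsilon)\kappa$, and proves a matching bound for all black-box algorithms. Section III works out the cases of a single target, of many targets, and of Markov chains. Section IV converts any algorithm that distinguishes two oracles into a search algorithm. It lowers $O(d^{3/2})$ to $O(d)$, and removes the factor $\sqrt{d}$ from the one-way to hiding theorem of Ge, Liao and Xue~\cite{glx}.

\section{OPTIMAL GENERAL SEARCH ALGORITHM}

\subsection{Search strength}

An instance consists of $|s\rangle$, $\Pi$, a diffusion operator $D_{s}$ and a checking operator $C_{t}$. The two operators are unitary, and our only assumptions are
\begin{equation}
D_{s}|s\rangle=|s\rangle,\qquad C_{t}(\id-\Pi)=\id-\Pi. \label{instance}
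\end{equation}
So $C_{t}$ may act in any unknown way inside the target subspace. Examples are $\id-2\Pi$ and $I_{t}^{\phi}$. A \emph{call} is a controlled application of an operator or of its inverse. From now on we omit kets where convenient, and write $|X|^{2}=X^{\dagger}X$.

For real budgets $T,Q\geq1$, define the \emph{search strength}
\begin{eqnarray}
\kappa(T,Q)&=&\min_{u\in\mathcal{H}_{N}}\Big[\|s-u\|^{2}+T^{2}\|(\id-D_{s})u\|^{2}\nonumber\\
&&\qquad\quad+\,Q^{2}\|(\id-C_{t})u\|^{2}\Big]. \label{kappa}
\end{eqnarray}
It is small when some vector close to $s$ is hardly moved by either operator. Variational quantities of this kind are familiar from electric networks~\cite{belovs} and approximate span programs~\cite{ito}. Completing the square gives
\begin{eqnarray}
&\kappa=1-\langle s|L^{-1}|s\rangle,&\nonumber\\
&L=\id+T^{2}|\id-D_{s}|^{2}+Q^{2}|\id-C_{t}|^{2}.& \label{resolvent}
\end{eqnarray}
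The minimizer is $u=L^{-1}s$, and $\|u\|\leq1$. Also, by (\ref{kappa}),
\begin{equation}
\kappa(cT,cQ)\leq c^{2}\kappa(T,Q)\quad{\rm for}\ c\geq1. \label{scaling}
\end{equation}

Our main result is the following. Let $0<\epsilon\leq\frac12$ and $c_{\epsilon}=\epsilon^{-2}\ln(1/\epsilon)$. \emph{There is an algorithm, depending only on $T$, $Q$ and $\epsilon$, that uses one copy of $s$, $O(c_{\epsilon}T)$ calls to $D_{s}$ and $O(c_{\epsilon}Q)$ calls to $C_{t}$, and on every instance ends in the target subspace with probability}
\begin{equation}
P\geq(1-\epsilon)\,\kappa(T,Q). \label{main}
\end{equation}
It needs $O(\ln[(T+Q)/\epsilon])$ ancilla qubits, and $O(c_{\epsilon}(T+Q))$ elementary gates and measurements on them. All implied constants are absolute. Sections II.B--II.D prove this statement, and Section II.E proves its converse.

The algorithm drags the state along a path of subspaces by successive measurements. This is the Zeno method~\cite{zeno}, in the form used by linear system solvers, which follow the kernel of a matrix whose gap varies along the path~\cite{sso,lintong,dalzell}. What we add is a path suited to search. Its first subspace has overlap about $\kappa$ or more with the source, its last one contains only targets, and it has a known, growing gap whatever the spectrum of $D_{s}$ may be.

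\subsection{A path of subspaces}

To allow unequal budgets, let $n=\min(T,Q)$, and let $k_{s}$ and $k_{t}$ be the least powers of two with $k_{s}\geq2T/n$ and $k_{t}\geq2Q/n$. We form the averages
\begin{equation}
\bar{D}=\frac{1}{k_{s}}\sum_{l=0}^{k_{s}-1}D_{s}^{l}\ ,\qquad
\bar{C}=\frac{1}{k_{t}}\sum_{l=0}^{k_{t}-1}C_{t}^{l}\ ,
\end{equation}
which are normal operators of norm at most one. For $0<\delta\leq1$, put $A_{\delta}=\id-(1-\delta)\bar{D}$ and $K=\id-\bar{C}$. Then
\begin{equation}
\|A_{\delta}^{-1}\|\leq\frac{1}{\delta}\ ,\ \ A_{\delta}s=A_{\delta}^{\dagger}s=\delta s,\ \ K=\Pi K\Pi. \label{basic}
\end{equation}
We attach an ancilla qubit $a$ and write $(v,w)$ for $|0\rangle v+|1\rangle w$. The initial state is $\xi=(s,0)$. Let $\mathcal{N}_{\delta}$ be the kernel of the linear map
\begin{equation}
G_{\delta}(v,w)=A_{\delta}v+Kw, \label{Gdefine}
\end{equation}
and let $\mathcal{P}_{\delta}$ be the projector on $\mathcal{N}_{\delta}$. We need four properties of these subspaces.

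First, they are protected by a gap. Since $G_{\delta}G_{\delta}^{\dagger}\geq A_{\delta}A_{\delta}^{\dagger}\geq\delta^{2}\id$, every nonzero eigenvalue of $G_{\delta}^{\dagger}G_{\delta}$ is at least $\delta^{2}$.

Second, they turn slowly. If $\eta=(v,w)\in\mathcal{N}_{\delta}$ and $\delta\leq\delta'$, then $(A_{\delta'}^{-1}A_{\delta}v,w)\in\mathcal{N}_{\delta'}$. The distance between these two vectors is $\|(\delta'-\delta)A_{\delta'}^{-1}\bar{D}v\|\leq(1-\delta/\delta')\|\eta\|$. Hence
\begin{equation}
\|\mathcal{P}_{\delta'}\eta\|^{2}\geq\left[1-(1-\delta/\delta')^{2}\right]\|\eta\|^{2}. \label{turn}
\end{equation}

Third, the path ends in the target subspace. The vectors $(0,w)$ with $\Pi w=0$ belong to every $\mathcal{N}_{\delta}$ and are orthogonal to $\xi$. So any product of the projectors $\mathcal{P}_{\delta}$ takes $\xi$ to a vector $(v,w)$ with $\Pi w=w$. If the last projector is $\mathcal{P}_{1}$, then also $v=-Kw$, and (\ref{basic}) gives $\Pi v=v$.

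Fourth, the path starts with a large enough overlap. For any $R\geq1$, we claim that
\begin{equation}
\delta\leq\frac{1}{2Rn}\ \Longrightarrow\ \sqrt{\kappa}\leq\left(1+\frac{12}{R}\right)\rho,\quad\rho\equiv\|\mathcal{P}_{\delta}\xi\|. \label{overlap}
\end{equation}
The number $\rho$ is the distance from $\xi$ to the range of $G_{\delta}^{\dagger}$, which consists of the vectors $\delta^{-1}(A_{\delta}^{\dagger}u,K^{\dagger}u)$. By (\ref{basic}) and normality, the closest such vector has
\begin{displaymath}
\rho^{2}=\|\delta^{-1}A_{\delta}(s-u)\|^{2}+\|\delta^{-1}Ku\|^{2}.
\end{displaymath}
Now $\delta^{-1}A_{\delta}=\id+\mu(\id-\bar{D})$ with $\mu=\delta^{-1}-1\geq Rn$. The eigenvalues of $\id-\bar{D}$ have nonnegative real parts, so $|\delta^{-1}A_{\delta}|^{2}\geq\id+\mu^{2}|\id-\bar{D}|^{2}$. With $\bar{D}s=s$, this yields
\begin{eqnarray}
&\|s-u\|\leq\rho,&\nonumber\\
&\|(\id-\bar{D})u\|\leq\dfrac{\rho}{Rn}\ ,\quad\|(\id-\bar{C})u\|\leq\dfrac{\rho}{Rn}\ .& \label{averaged}
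\end{eqnarray}

It remains to undo the averaging. For $k\geq2$ and $|\theta|\leq\pi$, the number
\begin{displaymath}
z=\frac{1}{k}\sum_{l=0}^{k-1}e^{\imath l\theta}=e^{\imath\varphi}\,\frac{\sin(k\theta/2)}{k\sin(\theta/2)}\ ,\quad\varphi=\frac{(k-1)\theta}{2}\ ,
\end{displaymath}
satisfies
\begin{equation}
|1-z|\geq\min(k|\theta|,\pi)/2\pi. \label{scalar}
\end{equation}
Indeed, for $k|\theta|\leq2\pi$ it lies on the ray of argument $\varphi$, where $k|\theta|/4\leq|\varphi|\leq\pi$. The distance from $1$ to that ray is $\sin\min(|\varphi|,\frac{\pi}{2})\geq k|\theta|/2\pi$. For $k|\theta|>2\pi$, we have $|z|\leq\pi/(k|\theta|)<\frac12$.

Suppose that $T\geq Q$, so that $n=Q$, $k_{t}=2$ and $\id-\bar{C}=(\id-C_{t})/2$. Let $u'$ be the projection of $u$ on the eigenvectors of $D_{s}$ with $k_{s}|\theta_{\ell}|\leq\pi$. Then (\ref{averaged}) and (\ref{scalar}) give $\|u-u'\|\leq2\rho/(Rn)$, and
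\begin{eqnarray*}
\|s-u'\|&\leq&\rho+2\rho/R,\\
T\|(\id-D_{s})u'\|&\leq&(2\pi T/k_{s})\,\rho/(Rn)\ \leq\ \pi\rho/R,\\
Q\|(\id-C_{t})u'\|&\leq&2\rho/R+2n\|u-u'\|\ \leq\ 6\rho/R.
\end{eqnarray*}
The sum of the left sides is at least $\sqrt{\kappa}$, which proves (\ref{overlap}). For $T<Q$, we exchange the roles of $D_{s}$ and $C_{t}$ in this paragraph.

\subsection{Projection on the subspaces}

We implement $G_{\delta}$ as a block of a unitary $V$, by the standard linear combination of unitaries~\cite{gslw}. The work registers are two qubits $b$ and $e$, and two counters $l<k_{s}$ and $l'<k_{t}$. The operator $V$ has four steps.
\begin{enumerate}
\item Apply Hadamard gates to $b$ and to the counters.
\item If $b=1$, apply $-D_{s}^{l}$ when $a=0$, and $-C_{t}^{l'}$ when $a=1$.
\item Rotate $e$ so that its amplitude to stay in $|0\rangle$ is $(1-\delta)/\sqrt{2}$ when $(a,b)=(0,1)$, and $1/\sqrt{2}$ otherwise.
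\item Apply Hadamard gates to $a$, $b$ and the counters.
\end{enumerate}
It makes $k_{s}-1$ calls to $D_{s}$ and $k_{t}-1$ calls to $C_{t}$. Suppose the input is $(v,w)$ and the work registers are zero. Then the component of the output in which $a$ and the work registers are all zero is
\begin{displaymath}
\tfrac14\left[v-(1-\delta)\bar{D}v+w-\bar{C}w\right]=\tfrac14G_{\delta}(v,w).
\end{displaymath}
Let $\Pi_{\rm in}$ project on zero work registers, and let $\Pi_{\rm out}=V^{\dagger}\Pi_{\rm in}|0\rangle\langle0|_{a}V$. On the range of $\Pi_{\rm in}$, we then have $\Pi_{\rm in}\Pi_{\rm out}\Pi_{\rm in}=G_{\delta}^{\dagger}G_{\delta}/16$. Our search operator is
\begin{equation}
\mathcal{S}_{\delta}=(2\Pi_{\rm in}-\id)(\id-2\Pi_{\rm out}).
\end{equation}

Let $\eta$ be an eigenvector of $G_{\delta}^{\dagger}G_{\delta}/16$ with eigenvalue $\sin^{2}\vartheta$, where $0\leq\vartheta<\frac{\pi}{2}$. If $\vartheta=0$, then $\mathcal{S}_{\delta}\eta=\eta$. Otherwise both projectors preserve the plane spanned by $\eta$ and $\Pi_{\rm out}\eta$, and $\mathcal{S}_{\delta}$ rotates this plane by $2\vartheta$. In both cases, $\Pi_{\rm in}\mathcal{S}_{\delta}^{q}\eta=\cos(2q\vartheta)\,\eta$.

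For $m$ a power of two, we define a \emph{filter} as in phase estimation. We prepare a new register in the uniform superposition of $q\in\{0,\ldots,m-1\}$, apply $\mathcal{S}_{\delta}^{q}$, and undo the preparation. Then we measure this register and the work registers, and the filter passes if all are zero. When it passes, it applies an operator $F$ that multiplies $\eta$ by
\begin{equation}
f(\vartheta)=\frac{1}{m}\sum_{q=0}^{m-1}\cos2q\vartheta=\frac{\sin m\vartheta\,\cos(m-1)\vartheta}{m\sin\vartheta}\ .
\end{equation}
Here $f(0)=1$, while the gap gives $|f|\leq4/(m\delta)$ for every nonzero $\vartheta$ that occurs. Thus
\begin{equation}
m\delta\geq8\ \Longrightarrow\ \|F^{r}-\mathcal{P}_{\delta}\|\leq2^{-r}. \label{filter}
\end{equation}

At the first projection, the wanted component has norm $\rho$, which may be arbitrarily small. Using (\ref{filter}) there would cost a factor $\ln(1/\rho)$. We avoid it by placing a zero of $f$ at the edge of the gap. Take $\delta=4\sin\vartheta_{0}$ with $\vartheta_{0}=\pi/m$, which also ensures $m\delta\geq8$. Every nonzero $\vartheta$ is then at least $\vartheta_{0}$, and $|\sin m\vartheta|=|\sin m(\vartheta-\vartheta_{0})|\leq m\sin(\vartheta-\vartheta_{0})$. Therefore
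\begin{displaymath}
f(\vartheta)^{2}\leq\frac{\sin(\vartheta-\vartheta_{0})\sin(\vartheta+\vartheta_{0})}{\sin^{2}\vartheta_{0}}=\frac{\sin^{2}\vartheta}{\sin^{2}\vartheta_{0}}-1.
\end{displaymath}
Let $\omega_{\vartheta}$ be the squared norms of the components of $\xi$ in the eigenspaces, so that $\omega_{0}=\rho^{2}$. From $G_{\delta}\xi=\delta s$, we get $\sum_{\vartheta}\omega_{\vartheta}\sin^{2}\vartheta=\sin^{2}\vartheta_{0}$. It follows that
\begin{displaymath}
\sum_{\vartheta\neq0}\omega_{\vartheta}f(\vartheta)^{2}\leq1-(1-\rho^{2})=\rho^{2}.
\end{displaymath}
So one filter brings the unwanted component down to the size of the wanted one, and
\begin{equation}
\|(F^{r}-\mathcal{P}_{\delta})\xi\|\leq2^{1-r}\rho\qquad(r\geq1). \label{firstfilter}
\end{equation}

\subsection{Performance of the algorithm}

Let $R=\lceil36/\epsilon\rceil$, let $m_{0}$ be the least power of two with $m_{0}\geq26Rn$, and put $\delta_{0}=4\sin(\pi/m_{0})$. Then $1/(7Rn)\leq\delta_{0}\leq1/(2Rn)$. We use the schedule
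\begin{eqnarray}
&\delta_{j}=\min\left\{1,\ \delta_{0}(1+j/R)^{2}\right\},&\nonumber\\
&r_{j}=\lceil2\log_{2}(R+j)\rceil,\qquad j=0,1,\ldots,J,& \label{schedule}
\end{eqnarray}
where $J$ is the first index with $\delta_{J}=1$. For $j\geq1$, $m_{j}$ is the least power of two with $m_{j}\delta_{j}\geq8$.

The algorithm starts in $\xi$. At stage $j=0,1,\ldots,J$, it applies $r_{j}$ times the filter $F_{j}$ with parameters $(\delta_{j},m_{j})$. It gives up if a filter fails, and otherwise outputs the register $\mathcal{H}_{N}$.

We compare its unnormalized final state with the result of exact projections,
\begin{displaymath}
\eta=F_{J}^{r_{J}}\cdots F_{0}^{r_{0}}\xi,\qquad\eta^{*}=\mathcal{P}_{\delta_{J}}\cdots\mathcal{P}_{\delta_{0}}\xi.
\end{displaymath}
By the third property of Section II.B, $\Pi\eta^{*}=\eta^{*}$. Let $\rho=\|\mathcal{P}_{\delta_{0}}\xi\|$. The schedule has $1-\delta_{j-1}/\delta_{j}\leq2/(R+j)$, and $\sum_{j\geq1}(R+j)^{-2}\leq1/R$. So (\ref{turn}) gives
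\begin{equation}
\|\eta^{*}\|^{2}\geq\rho^{2}\prod_{j\geq1}\left[1-\frac{4}{(R+j)^{2}}\right]\geq\left(1-\frac{4}{R}\right)\rho^{2}.
\end{equation}
The filters are contractions, and after stage $0$ the exactly projected state has norm at most $\rho$. Adding up the errors (\ref{firstfilter}) and (\ref{filter}), we find
\begin{equation}
\|\eta-\eta^{*}\|\leq\frac{2\rho}{R^{2}}+\sum_{j\geq1}\frac{\rho}{(R+j)^{2}}\leq\frac{2\rho}{R}\ .
\end{equation}
Together with (\ref{overlap}), these two bounds give
\begin{displaymath}
\sqrt{P}=\|\Pi\eta\|\geq(1-6/R)\rho\geq(1-18/R)\sqrt{\kappa},
\end{displaymath}
and (\ref{main}) follows.

For the cost, note that $m_{j}=O(nR^{3}/(R+j)^{2})$. This holds for $j=J$ too, because $\delta_{0}(1+J/R)^{2}\leq4\delta_{J-1}\leq4$. The number of controlled search operators is therefore at most
\begin{displaymath}
\sum_{j}r_{j}m_{j}=O\Big(nR^{3}\sum_{j\geq0}\frac{\ln(R+j)}{(R+j)^{2}}\Big)=O(nR^{2}\ln R).
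\end{displaymath}
Each of them needs at most $2k_{s}\leq8T/n$ calls to $D_{s}$, at most $2k_{t}\leq8Q/n$ calls to $C_{t}$, and $O(k_{s}+k_{t})$ other gates. The measured registers are reused. This gives the resources stated in Section II.A.

\subsection{Optimality}

An algorithm that knows the target can simply prepare it, so a converse to (\ref{main}) must hide the basis. We hide nothing else. Fix any instance and embed it in dimension $N'>N$, extending $D_{s}$ and $C_{t}$ by the identity, and $s$ and $\Pi$ by zero. Then rotate it by a Haar random unitary $U$, writing $X_{U}=UXU^{\dagger}$. Neither $\alpha$ nor $\kappa$ changes.

Let $\mathcal{A}$ be any quantum circuit, with its measurements deferred, that receives $k\geq1$ copies of $Us$ and makes at most $T$ calls to $(D_{s})_{U}$ and $Q$ calls to $(C_{t})_{U}$. It may depend on the instance but not on $U$, and it may apply any gates to any number of registers. Let $\mathcal{A}_{0}$ be the same circuit with all calls deleted. We write $\|\cdot\|_{\rm av}$ for the root mean square of the norm over $U$, and put $\nu=\sqrt{N/(N'-1)}$.

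Take $v\in\mathcal{H}_{N}$ with $\|v\|\leq1$, and an operator $X$ on $\mathcal{H}_{N}$, extended by zero. Let $\chi$ be a vector of the whole computer that depends on $U$ only through $Uv$ and has $\|\chi\|\leq\|v\|$. With $X_{U}$ acting on any one register,
\begin{equation}
\|X_{U}\chi\|_{\rm av}\leq\|Xv\|+\nu\|X\|. \label{haar}
\end{equation}
To see this for $v\neq0$, average $|X_{U}|^{2}$ with $Uv$ held fixed. The result commutes with all unitaries that fix $Uv$. So it has the eigenvalue $\|Xv\|^{2}/\|v\|^{2}$ along $Uv$, and a single eigenvalue, at most ${\rm tr}|X|^{2}/(N'-1)\leq\nu^{2}\|X\|^{2}$, on the orthogonal complement.

Now let $u$ be the minimizer in (\ref{kappa}), and apply the hybrid argument~\cite{bbbv} to the input $(Uu)^{\otimes k}$. The intermediate states of $\mathcal{A}_{0}$ depend only on $Uu$. By (\ref{haar}), each call to $D_{s}$ contributes at most $\|(\id-D_{s})u\|+2\nu$ to the distance between the outputs of $\mathcal{A}$ and $\mathcal{A}_{0}$, and likewise for $C_{t}$. Changing the input to $(Us)^{\otimes k}$ adds at most $2k\|s-u\|$. The Cauchy-Schwarz inequality then gives
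\begin{equation}
\|(\mathcal{A}-\mathcal{A}_{0})(Us)^{\otimes k}\|_{\rm av}\leq\sqrt{(4k^{2}+2)\kappa}+2(T+Q)\nu. \label{hybrid}
\end{equation}
By (\ref{haar}) with $v=s$ and $X=\Pi$, the target component of the output of $\mathcal{A}_{0}$ has average norm at most $\alpha+\nu$. So the average success probability of $\mathcal{A}$ obeys
\begin{equation}
\sqrt{P}\leq\alpha+\sqrt{(4k^{2}+2)\kappa}+(2T+2Q+1)\nu. \label{converse}
\end{equation}

The last term vanishes as $N'\rightarrow\infty$. In the other direction, an immediate measurement attains $\alpha^{2}$. Our algorithm, run with $\epsilon=\frac12$ and with $T,Q$ divided by a suitable constant, stays within the budgets and attains $\Omega(\kappa)$ by (\ref{scaling}). Thus, for a bounded number of copies and for all $T,Q$ above an absolute constant, \emph{the optimal black-box success probability of every instance is}
\begin{equation}
P_{\rm opt}(T,Q)=\Theta\left(\alpha^{2}+\kappa(T,Q)\right). \label{optimal}
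\end{equation}

\section{SPECIAL CASES}

By (\ref{optimal}), the analysis of a search problem reduces to an estimate of the resolvent (\ref{resolvent}). We now carry this out in three settings and compare with earlier results.

\subsection{A single target}

Let $C_{t}=I_{t}^{\phi}$. As in Ref.~\cite{tulsi}, let $\alpha\ll1$, and let $s$ be the normalized projection of $t$ on the fixed space of $D_{s}$. The operator $|\id-C_{t}|^{2}=4\sin^{2}\frac{\phi}{2}|t\rangle\langle t|$ has rank one, and the Sherman-Morrison formula turns (\ref{resolvent}) into
\begin{eqnarray}
\frac{1}{\kappa}&=&1+\frac{1}{4\alpha^{2}Q^{2}\sin^{2}\frac{\phi}{2}}\nonumber\\
&&+\ \frac{1}{\alpha^{2}}\sum_{\theta_{\ell}\neq0}\frac{|\langle\ell|t\rangle|^{2}}{1+4T^{2}\sin^{2}\frac{\theta_{\ell}}{2}}\ . \label{single}
\end{eqnarray}
The sum is at most $B^{2}/4T^{2}$, so that
\begin{equation}
T\geq\frac{B}{\alpha}\ ,\ \ Q\geq\frac{1}{\alpha|\sin\frac{\phi}{2}|}\ \ \Longrightarrow\ \ \kappa\geq\frac23\ . \label{singlebudget}
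\end{equation}
This recovers the bounds of Refs.~\cite{tulsi,tulsi15}, with no gap condition and no phase matching. Only upper bounds on the two ratios in (\ref{singlebudget}) have to be known.

The sum in (\ref{single}) is also at least $B^{2}/(4T^{2}+\pi^{2}\theta_{\rm min}^{-2})$. Hence
\begin{displaymath}
\kappa\leq\frac{4\alpha^{2}T^{2}}{B^{2}}+\frac{\pi^{2}\alpha^{2}}{\theta_{\rm min}^{2}B^{2}}\ ,\qquad\kappa\leq4\alpha^{2}Q^{2}\sin^{2}\frac{\phi}{2}\ .
\end{displaymath}
In the regime $\theta_{\rm min}B\gg\alpha$, both budgets in (\ref{singlebudget}) are therefore necessary up to constants. Outside it, $B/\alpha$ can exceed the true cost by any factor. For example, take $\phi=\pi$, let one eigenvector have $|\langle\ell|t\rangle|=\alpha$ and $\theta_{\ell}\rightarrow0$, and let the other nonzero eigenphases be $\pi$. Then $B\rightarrow\infty$, but (\ref{single}) gives $\kappa\geq\frac25$ at $T=Q=1/\alpha$.

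\subsection{Many targets}

Let $C_{t}=\id-2\Pi$, with $\Pi$ of any rank. Every unit vector $t$ in the target subspace has $\|\Pi u\|\geq|\langle t|u\rangle|$. So by (\ref{kappa}), the strength is at least that of the single target $t$. Our algorithm thus performs, up to constants, as well as if it were given the reflection about the most favourable superposition of targets. It does not need to know that superposition.

More generally, for any $C_{t}$, finding is as easy as detecting. Suppose that a circuit as in Section II.E, with one copy of the source, tells the instance from the one in which $C_{t}$ is replaced by $\id$. Let its two acceptance probabilities differ by $\gamma$. The second instance has $\kappa=0$. Applying (\ref{hybrid}) to both instances and letting $N'\rightarrow\infty$, we get
\begin{equation}
\kappa(T,Q)\geq\gamma^{2}/6. \label{detect}
\end{equation}
A target is then found with probability at least $\gamma^{2}/12$, using $O(T)$ and $O(Q)$ calls. This extends the principle of controlled amplification~\cite{dh} to any number of targets and any detection algorithm.

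\subsection{Markov chains}

Let $\mathsf{p}=(p_{ij})$ be a reversible Markov chain with stationary distribution $\sigma>0$, and let $\Pi_{M}$ project on a set $M$ of marked vertices. Define the isometry $\mathcal{I}|i\rangle=\sum_{j}\sqrt{p_{ij}}\,|i,j\rangle$, and let $S$ swap the two registers. Szegedy's walk~\cite{szegedy} is the instance
\begin{displaymath}
D_{s}=S(2\mathcal{I}\mathcal{I}^{\dagger}-\id),\ \ s=\mathcal{I}\sqrt{\sigma},\ \ \Pi=\Pi_{M}\otimes\id,
\end{displaymath}
with $C_{t}=\id-2\Pi$.

Write $u=\mathcal{I}g+h$ with $\mathcal{I}^{\dagger}h=0$. Then $(\id-D_{s})u=(\id-S)\mathcal{I}g+(\id+S)h$ is a sum of two orthogonal vectors. The other two terms of (\ref{kappa}) split in the same way, so the minimum has $h=0$. Next, $\|(\id-S)\mathcal{I}g\|^{2}=2\langle g|\id-\mathcal{I}^{\dagger}S\mathcal{I}|g\rangle$, and $\mathcal{I}^{\dagger}S\mathcal{I}$ has the entries $\sqrt{\sigma_{i}/\sigma_{j}}\,p_{ij}$. With ${\bf 1}$ the vector of all ones, we obtain
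\begin{eqnarray}
1-\kappa&=&\sigma^{\top}(\id+H)^{-1}{\bf 1}=\int_{0}^{\infty}e^{-\tau}\,\sigma^{\top}e^{-\tau H}{\bf 1}\,d\tau,\nonumber\\
H&=&2T^{2}(\id-\mathsf{p})+4Q^{2}\Pi_{M}. \label{markov}
\end{eqnarray}
Consider a classical walker that starts from $\sigma$, takes steps at rate $2T^{2}$, inspects its vertex at rate $4Q^{2}$, and quits at rate $1$. By (\ref{markov}), $\kappa$ is exactly the probability that it finds a marked vertex.

So the black-box speedup over this walker is quadratic in steps and in checks at once, and no more than quadratic. This holds for every chain, every marked set and every success probability. The earlier tradeoff for many marked vertices~\cite{agj} is an upper bound on the cost with logarithmic losses, although it also covers non-stationary starting distributions.

\section{SEARCH FROM A DISTINGUISHING ALGORITHM}

A classical algorithm runs identically on two oracles until it queries a position where they differ. Its distinguishing advantage is therefore at most its probability of finding such a position. In this section we prove a quantum counterpart with a constant loss. The diffusion operator is built from the distinguishing algorithm itself, so we need (\ref{main}) for arbitrary unitaries and many targets.

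\subsection{Construction of the instance}

Let $x$ and $y$ be strings, with the usual oracles $\mathcal{O}_{x}$ and $\mathcal{O}_{y}$. One application of an oracle is a \emph{round}, and may consist of several parallel queries. The distinguisher applies
\begin{displaymath}
W_{x}=Y_{d}\mathcal{O}_{x}\cdots Y_{2}\mathcal{O}_{x}Y_{1}\mathcal{O}_{x}
\end{displaymath}
to a fixed state $\psi$, where the $Y_{j}$ are fixed unitaries. It accepts with probability $p(x)=\|EW_{x}\psi\|^{2}$, where $E$ is a projector. Let $\Pi$ project on the basis states in which some query register holds a position $i$ with $x_{i}\neq y_{i}$. The two oracles agree on the kernel of $\Pi$. The operator $C_{t}=\id-2\Pi$ takes $O(1)$ rounds of queries to $x$ and $y$.

We attach a Feynman-Kitaev clock~\cite{kitaev} that counts modulo $2d$. Put $U_{j}=Y_{j}\mathcal{O}_{x}\cdots Y_{1}\mathcal{O}_{x}$ and $U_{2d-j}=U_{j}$ for $0\leq j\leq d$, with $U_{0}=\id$. For any unit vector $\chi$, define
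\begin{eqnarray}
D_{s}&=&\sum_{j=0}^{2d-1}|j+1\rangle\langle j|\otimes U_{j+1}U_{j}^{\dagger},\nonumber\\
s_{\chi}&=&\frac{1}{\sqrt{2d}}\sum_{j=0}^{2d-1}|j\rangle\,U_{j}\chi. \label{clock}
\end{eqnarray}
Then $D_{s}s_{\chi}=s_{\chi}$. A call to $D_{s}$ takes $O(1)$ rounds, and $s_{\chi}$ is prepared from $\chi$ in $O(d)$ rounds. Let $\kappa_{\chi}$ be the strength of this instance at $T=Q=2d$. By (\ref{main}), $O(d)$ rounds lead into the range of $\Pi$ with probability at least $\kappa_{\chi}/2$. Measuring the query registers and checking their contents then gives a position where $x$ and $y$ differ.

\subsection{Bound on the advantage}

Let $u$ be the minimizer for $\kappa_{\chi}$. It has $\|\Pi u\|\leq\sqrt{\kappa_{\chi}}/(4d)$. So $u'=(\id-\Pi)u$ satisfies
\begin{displaymath}
\|s_{\chi}-u'\|\leq\tfrac54\sqrt{\kappa_{\chi}}\ ,\quad2d\,\|(\id-D_{s})u'\|\leq2\sqrt{\kappa_{\chi}}\ .
\end{displaymath}
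Write $u'=(2d)^{-1/2}\sum_{j}|j\rangle U_{j}u_{j}$. The first bound shows that some $u_{j}$ lies within $\frac54\sqrt{\kappa_{\chi}}$ of $\chi$. The second, with the Cauchy-Schwarz inequality, bounds the total variation of the $u_{j}$. Thus, for every $i$,
\begin{equation}
\sum_{j}\|u_{j+1}-u_{j}\|\leq2\sqrt{\kappa_{\chi}}\ ,\quad\|\chi-u_{i}\|\leq4\sqrt{\kappa_{\chi}}\ . \label{variation}
\end{equation}

For $0\leq j<d$, let $X_{j}=U_{j}^{\dagger}\mathcal{O}_{x}^{\dagger}\mathcal{O}_{y}U_{j}$ and $\Gamma_{j}=X_{d-1}\cdots X_{j}$, and put $\Gamma_{d}=\id$. Since $Y_{j+1}\mathcal{O}_{y}=U_{j+1}X_{j}U_{j}^{\dagger}$, we have $W_{y}=W_{x}\Gamma_{0}$. Since $\Pi U_{j}u_{j}=0$, we have $X_{j}u_{j}=u_{j}$, and hence $\Gamma_{j}u_{j}=\Gamma_{j+1}u_{j}$. Summation by parts gives
\begin{eqnarray}
(\Gamma_{i}-\id)\chi&=&(\Gamma_{i}-\id)(\chi-u_{i})\nonumber\\
&&+\sum_{j=i}^{d-1}(\Gamma_{j+1}-\id)(u_{j}-u_{j+1}). \label{parts}
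\end{eqnarray}
We use this identity twice. With $\|\Gamma_{j}-\id\|\leq2$ and (\ref{variation}), it first gives
\begin{equation}
\|(\Gamma_{i}^{\dagger}-\id)\chi\|=\|(\Gamma_{i}-\id)\chi\|\leq12\sqrt{\kappa_{\chi}} \label{linear}
\end{equation}
for all $i$ and all unit vectors $\chi$. Now write (\ref{parts}) for $\psi$ and $i=0$, and take its inner product with $\chi$. Using (\ref{linear}) for $\chi$ and (\ref{variation}) for $\psi$, we get
\begin{equation}
|\langle\chi|\Gamma_{0}-\id|\psi\rangle|\leq72\sqrt{\kappa_{\chi}\kappa_{\psi}}\ . \label{bilinear}
\end{equation}

As in the measure-rewind-measure technique~\cite{mrm}, we obtain the second state by running the final measurement backwards. Let $Z=W_{x}^{\dagger}(2E-\id)W_{x}$ and $\Delta=(\Gamma_{0}-\id)\psi$. Then
\begin{displaymath}
2[p(y)-p(x)]=2\,{\rm Re}\langle Z\psi|\Delta\rangle+\langle\Delta|Z|\Delta\rangle,
\end{displaymath}
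and (\ref{linear}) and (\ref{bilinear}) yield
\begin{eqnarray*}
|p(x)-p(y)|&\leq&72\sqrt{\kappa_{\psi}\kappa_{Z\psi}}+72\kappa_{\psi}\\
&\leq&108\kappa_{\psi}+36\kappa_{Z\psi}.
\end{eqnarray*}
The state $Z\psi$ takes $2d$ rounds to prepare. We run the search from $s_{\psi}$ with probability $\frac34$, and from $s_{Z\psi}$ with probability $\frac14$. \emph{This algorithm makes $O(d)$ rounds of queries to $x$ and $y$, and for every pair $(x,y)$ it finds a position where they differ with probability}
\begin{equation}
P_{\rm find}\geq\frac{|p(x)-p(y)|}{288}\ . \label{find}
\end{equation}

\subsection{Applications}

\subsubsection{Quantum sabotage complexity}

Let $f$ be a Boolean function with bounded-error quantum query complexity $\mathsf{Q}(f)$. Cornelissen, Mande and Patro~\cite{cmp} define $\mathsf{QS}^{\sf ind}_{\sf str}(f)$ as the number of queries to $x\in f^{-1}(0)$ and $y\in f^{-1}(1)$ needed to find a position with $x_{i}\neq y_{i}$. They proved the bound $O(\mathsf{Q}(f)^{3/2})$, and conjectured a linear bound for total functions. An algorithm for $f$ has $|p(x)-p(y)|\geq\frac13$, and a candidate position can be checked. A constant number of repetitions of (\ref{find}) therefore gives
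\begin{equation}
\mathsf{QS}^{\sf ind}_{\sf str}(f)=O(\mathsf{Q}(f))
\end{equation}
for all total and partial functions. By (\ref{linear}), it is enough that $W_{x}\psi$ and $W_{y}\psi$ be a constant distance apart. So $\mathsf{Q}(f)$ can be replaced by the quantum distinguishing complexity of Ben-David and Kothari~\cite{bk}.

\subsubsection{One-way to hiding}

One-way to hiding theorems concern a random pair of oracles $(x,y)$. They bound the advantage of a $d$-round distinguisher in terms of the probability $\varepsilon$ that an extractor with $O(d)$ rounds finds a differing position. The basic bound is $O(d\sqrt{\varepsilon})$~\cite{ahu}. For a unitary distinguisher and an extractor that can query both oracles, Kuchta {\it et al.} obtained $O(d\varepsilon)$~\cite{mrm}, and Ge, Liao and Xue obtained $O(\sqrt{d}\,\varepsilon)$~\cite{glx}. Our bound (\ref{find}) holds for each pair and each classical auxiliary input. Averaging it over any joint distribution gives, in the same setting,
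\begin{equation}
|\mathbb{E}\,p(x)-\mathbb{E}\,p(y)|\leq288\,\varepsilon,
\end{equation}
with no dependence on $d$.

This is a statement about queries. Each call to $D_{s}$ in (\ref{clock}) applies $Y_{j}$ for a superposition of values of $j$. If the $Y_{j}$ are unrelated circuits, the extractor can need $O(d)$ times as many other gates as the distinguisher, and a computational security proof has to count them.

\section{CONCLUSION}

We have determined, up to constants, the best success probability of quantum search with any diffusion operator that fixes the source and any oracle that fixes the non-targets. It is given by (\ref{optimal}) for every pair of budgets. The algorithm that attains it needs no knowledge of the spectrum, the overlap or the number of targets. Because the diffusion operator is arbitrary, it can encode a whole quantum computation, and this turns distinguishing into finding at a constant cost in queries.

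We have not optimized the constants, which are much larger than those of Ref.~\cite{tulsi} where that analysis applies. Our lower bound treats the two operators as black boxes, so it does not exclude gains from their internal structure. Finally, our algorithm calls $D_{s}^{\dagger}$ as well as $D_{s}$. We do not know whether (\ref{main}) can be reached without the inverse.

\begin{thebibliography}{99}
\bibitem{grover} L.K. Grover, Phys. Rev. Lett. \textbf{79}, 325 (1997).
\bibitem{qaa} G. Brassard, P. H{\o}yer, M. Mosca, and A. Tapp, Contemp. Math. \textbf{305}, 53 (2002).
\bibitem{bbbv} C.H. Bennett, E. Bernstein, G. Brassard, and U. Vazirani, SIAM J. Comput. \textbf{26}, 1510 (1997).
\bibitem{tulsi} A. Tulsi, Phys. Rev. A \textbf{86}, 042331 (2012) [arXiv:0806.1257].
\bibitem{faster} A. Tulsi, Phys. Rev. A \textbf{78}, 012310 (2008).
\bibitem{li} W. Li, arXiv:2610.23560 (2026).
\bibitem{tulsi15} A. Tulsi, arXiv:1503.05712 (2015).
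\bibitem{mnrs} F. Magniez, A. Nayak, P.C. Richter, and M. Santha, Algorithmica \textbf{63}, 91 (2012).
\bibitem{dh} C. Dohotaru and P. H{\o}yer, Proc. 44th ICALP, LIPIcs \textbf{80}, article 18 (2017).
\bibitem{szegedy} M. Szegedy, Proc. 45th IEEE FOCS, p.~32 (2004).
\bibitem{kmor} H. Krovi, F. Magniez, M. Ozols, and J. Roland, Algorithmica \textbf{74}, 851 (2016).
\bibitem{agjk} A. Ambainis, A. Gily\'en, S. Jeffery, and M. Kokainis, Proc. 52nd ACM STOC (2020) [arXiv:1903.07493].
\bibitem{agj} S. Apers, A. Gily\'en, and S. Jeffery, Proc. 38th STACS (2021) [arXiv:1912.04233].
\bibitem{cmp} A. Cornelissen, N.S. Mande, and S. Patro, arXiv:2408.12595 (2024).
\bibitem{glx} J. Ge, H. Liao, and R. Xue, Cryptology ePrint Archive, Paper 2024/777.
\bibitem{belovs} A. Belovs, arXiv:1302.3143 (2013).
\bibitem{ito} T. Ito and S. Jeffery, arXiv:1507.00432 (2015).
\bibitem{zeno} A.M. Childs, E. Deotto, E. Farhi, J. Goldstone, S. Gutmann, and A.J. Landahl, Phys. Rev. A \textbf{66}, 032314 (2002).
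\bibitem{sso} Y. Suba\c{s}\i, R.D. Somma, and D. Orsucci, Phys. Rev. Lett. \textbf{122}, 060504 (2019).
\bibitem{lintong} L. Lin and Y. Tong, Quantum \textbf{4}, 361 (2020) [arXiv:1910.14596].
\bibitem{dalzell} A.M. Dalzell, arXiv:2406.12086 (2024).
\bibitem{gslw} A. Gily\'en, Y. Su, G.H. Low, and N. Wiebe, Proc. 51st ACM STOC (2019) [arXiv:1806.01838].
\bibitem{kitaev} A.Yu. Kitaev, A.H. Shen, and M.N. Vyalyi, \textit{Classical and Quantum Computation} (American Mathematical Society, Providence, 2002).
\bibitem{mrm} V. Kuchta, A. Sakzad, D. Stehl\'e, R. Steinfeld, and S.-F. Sun, Proc. EUROCRYPT 2020 [Cryptology ePrint Archive, Paper 2021/454].
\bibitem{bk} S. Ben-David and R. Kothari, arXiv:1902.03660 (2019).
\bibitem{ahu} A. Ambainis, M. Hamburg, and D. Unruh, Proc. CRYPTO 2019.
\end{thebibliography}
\end{document}
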